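\documentclass[11pt,aps,a4paper,eqsecnum,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Logarithmic corrections and the continuum of levels in $OSp(n|2m)$ quantum chains with free and periodic boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithmic corrections to scaling of the integrable $OSp(n|2m)$ chains with $z=n-2m<2$. For the $OSp(2|2m)$ and $OSp(1|2m)$ models of any rank we prove that the Bethe equations have real solutions with consecutive quantum numbers, and we obtain their finite-size energies with an error bound. No hypothesis on the distribution of the roots is made. For these models the result proves the relation $\alpha=2\beta+(z-1)/16$ between the amplitudes for free and periodic boundaries which Frahm and Martins conjectured for the tower over the identity, and it gives the modification needed in the higher towers. The estimate is uniform for $O(2)$ charges up to $o(L)$. It follows that the scaled Bethe levels of the $OSp(2|2m)$ chains fill a half-line. For the remaining states of the identity tower, at any $z<2$, we derive the relation in sigma model perturbation theory.
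\end{abstract}

\maketitle

\section{Introduction}

Some integrable chains with finitely many states per site appear to have a continuous spectrum of critical exponents \cite{EsFS05,IkJS08}. Among them are the $OSp(n|2m)$ chains with $z=n-2m<2$. They describe intersecting loops of fugacity $z$ \cite{MaNR98} and are expected to realize the Goldstone phase of the $O(z)$ sigma model \cite{JaRS03}. For a chain of length $L$ the continuum shows up as a tower of levels with scaling dimensions that vanish like $\beta(k)/\ln L$ for periodic boundaries \cite{FrMa15,FrMa18} and like $\alpha(k)/\ln L$ for free ones \cite{FrMa22}. From numerical solutions of the Bethe equations at $z=-2,-1,0,1$, Frahm and Martins \cite{FrMa22} conjectured that
\begin{equation}\label{conj}
\alpha(k)=2\beta(k)+\frac{z-1}{16}\,,\qquad z<2\,.
\end{equation}

The closest analytical work is that of Granet, Jacobsen and Saleur \cite{GrJS19}. They studied the logarithmic corrections of the periodic $OSp(n|2)$ chains with $n\le4$ by Bethe ansatz and by sigma model perturbation theory, and they obtained the amplitudes of the open $OSp(1|2)$ chain. For the Heisenberg chain such calculations go back to Refs.~\cite{WoEc87,HaQB87}. A continuum brings an additional difficulty, since the kernel of the Bethe equations then has a zero mode. In the staggered six-vertex model this has been handled with non-linear integral equations \cite{CaIk13,FrSe14}. The rigorous results on the distribution of Bethe roots in Refs.~\cite{Kozl18,DKKMT22} concern the XXZ chain, which has no such mode. We know of no earlier proof of (\ref{conj}) or of the formation of the continuum.

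The purpose of this paper is to supply such proofs and to extend (\ref{conj}) in two directions: to towers with non-zero conformal weight, and to charges which grow with $L$. Our main result is the theorem of Section~\ref{sec:fs}. It covers the tower over the identity for every even $z\le0$, the bottom level of this tower for every odd $z\le-1$, and infinitely many higher sectors in both cases. The other tower levels at odd $z$, including those at $z=1$, have complex roots. For them we give a perturbative derivation instead of a proof. Both methods lead to
\begin{equation}\label{tower}
\alpha(k)=\frac{k(k+z-2)}{2-z}-\frac{3(z-1)}{16}\,,\qquad
\beta(k)=\frac{k(k+z-2)}{2(2-z)}-\frac{z-1}{8}\,,
\end{equation}
where $k$ is the rank of the symmetric tensor which labels the level.

\section{The $OSp(n|2m)$ spin chain and its Bethe equations}

For $z<2$ the Hamiltonian is
\begin{equation}
\mathrm{H}=-\sum_{i=1}^{L-\eta}\Big[\mathrm{P}_{i,i+1}+\frac{2}{2-z}\,\mathrm{E}_{i,i+1}\Big]\,.
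\end{equation}
Here $\mathrm P$ is the graded permutation and $\mathrm E$ the Temperley--Lieb generator. We set $\eta=1$ for free and $\eta=0$ for periodic boundaries, and write
\begin{equation}
h=2-z\,,\qquad v_F=\frac{2\pi}{h}\,,\qquad M=(1+\eta)L\,,\qquad
\vartheta_\nu(x)=\frac1\pi\arctan\frac{x}{\nu}\,.
\end{equation}

We take the Bethe ansatz solution \cite{MaRa97,AACDF04} as given, in the gradings $f\dots fbbf\dots f$ and $f\dots fbf\dots f$ of Ref.~\cite{FrMa22}. The roots belong to the $r$ nodes of a diagram. The nodes $1,\dots,m-1$ form a chain. Attached to its end are two nodes $\pm$ for $OSp(2|2m)$, where $r=m+1$ and $h=2m$, or one node $m$ for $OSp(1|2m)$, where $r=m$ and $h=2m+1$. The non-zero scattering phases $\theta_{ab}=\theta_{ba}$ are $\theta_{ab}=-\vartheta_{1/2}$ for adjacent nodes and
\begin{equation}
\theta_{aa}=\vartheta_1\quad(a<m)\,,\qquad \theta_{+-}=\vartheta_1\,,\qquad \theta_{mm}=\vartheta_1-\vartheta_{1/2}\,.
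\end{equation}
Let $d_a=\delta_{a,1}$, except that $d_\pm=1$ for $OSp(2|2)$. We consider real roots $\lambda^a_1<\dots<\lambda^a_{N_a}$ with consecutive quantum numbers,
\begin{equation}\label{bae}
Md_a\vartheta_{1/2}(\lambda^a_j)=I^a_j+\sum_{(b,l)\ne(a,j)}\Big[\theta_{ab}(\lambda^a_j-\lambda^b_l)+\eta\,\theta_{ab}(\lambda^a_j+\lambda^b_l)\Big]\,.
\end{equation}
For free boundaries the roots are positive and $I_j^a=j$. For periodic ones they are symmetric about the origin and $I^a_j=j-(N_a+1)/2$. The energy is
\begin{equation}\label{ene}
E=L-\eta-2\pi\sum_{a,j}d_a\,\vartheta'_{1/2}(\lambda^a_j)\,.
\end{equation}

The sectors are labelled by the $Sp(2m)$ weight $w$ and the $O(2)$ charge $q$,
\begin{equation}
w_a=N_{a-1}-N_a\quad(a=1,\dots,m)\,,\qquad q=N_+-N_-\,,
\end{equation}
with $N_0=L$. For $OSp(2|2m)$ we put $N_m=N_++N_-$, and for $OSp(1|2m)$ we put $q=0$. In the periodic case all $w_a$ are taken to be odd. Counting the signs in $(x+i\nu)/(x-i\nu)=-e^{-2\pi i\vartheta_\nu(x)}$ shows that this is the condition for the symmetric $I^a_j$ to be allowed.

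The bulk root densities and their Fourier transforms are
\begin{equation}\label{sigma}
\sigma_a(x)=\frac4h\,\frac{\sin(\pi a/h)\cosh v_Fx}{\cosh 2v_Fx-\cos(2\pi a/h)}\,,\qquad
\hat\sigma_a(\omega)=\frac{\cosh((h-2a)\omega/4)}{\cosh(h\omega/4)}\,,
\end{equation}
with $\sigma_\pm=\sigma_m/2$. In terms of $t=e^{-|\omega|/2}$ the bulk and surface energies given by the root density method are
\begin{equation}\label{ef}
e_\infty=1-2\int_0^\infty t\,d\cdot\hat\sigma\,\dd\omega\,,\qquad
f_\infty=-1+\int_0^\infty b\cdot\hat\sigma\,\dd\omega\,.
\end{equation}
The dot denotes the sum over nodes, and $b_a=1-t$ for $a<m$, $b_\pm=1$, $b_m=1-t+t^{1/2}$. For instance, $f_\infty=\pi-1$ at $z=0$, as in Ref.~\cite{FrMa22}.

\section{Finite-size spectrum}\label{sec:fs}

The effective scaling dimensions for the two boundary conditions are
\begin{equation}
X^{\rm free}_{\rm eff}=\frac{L}{\pi v_F}(E-Le_\infty-f_\infty)\,,\qquad
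X^{\rm per}_{\rm eff}=\frac{L}{2\pi v_F}(E-Le_\infty)\,.
\end{equation}
The large parameter of the problem turns out to be
\begin{equation}
\LL=\ln\frac{L}{1+|q|}\,.
\end{equation}
Equations (\ref{bae}) are the stationarity conditions of a Yang--Yang action \cite{YaYa66}, which is written out in (\ref{action}).

\medskip\noindent\textbf{Theorem.}
{\itshape Fix $OSp(2|2m)$ or $OSp(1|2m)$ with $m\ge1$, and integers $w_1\ge\dots\ge w_m\ge1$, all odd in the periodic case. Let $L$ and $q$ be such that the $N_a$ are integers and $\LL$ is sufficiently large. Then the action has a minimum over ordered real root configurations, every minimizer solves (\ref{bae}), and its energy satisfies
\begin{align}
X^{\rm free}_{\rm eff}&=\frac{1-z}{24}+\frac12\sum_{a=1}^m w_a(w_a-1)+\frac{\alpha}{\LL}+O(\delta)\,,\label{Xfree}\\
X^{\rm per}_{\rm eff}&=\frac{1-z}{12}+\frac14\sum_{a=1}^m(w_a^2-1)+\frac{\beta}{\LL}+O(\delta)\,,\label{Xper}
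\end{align}
where $\delta=(1+q^2)(\ln\LL/\LL)^{3/2}$ and
\begin{equation}\label{ab}
\alpha=\frac{q^2}{h}-\frac1{2h}\sum_{a=1}^m\Big(w_a-\frac12\Big)\Big(w_a+h+\frac32-2a\Big)\,,\qquad
\beta=\frac{q^2}{2h}-\frac1{4h}\sum_{a=1}^m w_a^2\,.
\end{equation}
The implied constants depend only on the algebra and on $w$.}
\medskip

The proof is given in Appendix~\ref{app}. The first terms correspond to the known effective central charge $c_{\rm eff}=z-1$. Since $m(h-m-\frac12)/4h=(1-z)/16$ in both families, (\ref{ab}) implies
\begin{equation}\label{rel}
\alpha=2\beta+\frac{z-1}{16}-\frac1{2h}\sum_{a=1}^m(h+1-2a)(w_a-1)\,.
\end{equation}
All the coefficients $h+1-2a$ are positive. Among these sectors the relation (\ref{conj}) therefore holds if and only if $w=(1,\dots,1)$, which is exactly when the conformal weight vanishes. Table~\ref{tab} lists some examples.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}\hline
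$z$ & $w$ & $X$ & $\alpha$ & $\beta$\\ \hline\hline
$0$ & $(1)^*$ & $0$ & $q^2/2-5/16$ & $q^2/4-1/8$\\
$0$ & $(2)$ & $1$ & $q^2/2-21/16$ & \\ \hline
$-1$ & $(1)^*$ & $0$ & $-7/24$ & $-1/12$\\ \hline
$-2$ & $(1,1)^*$ & $0$ & $q^2/4-7/16$ & $q^2/8-1/8$\\
$-2$ & $(2,1)$ & $1$ & $q^2/4-19/16$ & \\
$-2$ & $(2,2)$ & $2$ & $q^2/4-27/16$ & \\ \hline
$-3$ & $(1,1)$ & $0$ & $-9/20$ & $-1/10$\\ \hline
$-4$ & $(1,1,1)$ & $0$ & $q^2/6-9/16$ & $q^2/12-1/8$\\ \hline
\end{tabular}
\caption{Surface dimensions $X=\frac12\sum_aw_a(w_a-1)$ and logarithmic amplitudes from (\ref{ab}). The starred rows agree with the amplitudes reported in Refs.~\cite{FrMa18,FrMa22}.}
\label{tab}
\end{table}

\subsection{$z=0,-2,-4,\dots$: the $OSp(2|2m)$ superspin chains}

The tower over the identity has $w=(1,\dots,1)$ and $q\equiv L-m \bmod 2$. Its amplitudes are
\begin{equation}
\alpha=\frac{q^2}{2m}-\frac{2m+3}{16}\,,\qquad \beta=\frac{q^2}{4m}-\frac18\,,
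\end{equation}
which is (\ref{tower}) with $k=m+|q|$.

An expansion at fixed $q$ does not show that a continuum forms, because each such level tends to the bottom of its tower. The uniform error bound does. Given $x\ge0$, choose $|q|=\sqrt{hx\ln L}+O(1)$ with the required parity. Then $\LL/\ln L\to1$ and $\delta\to0$, so that
\begin{equation}
X^{\rm free}_{\rm eff}\to\frac{1-z}{24}+x\,,\qquad X^{\rm per}_{\rm eff}\to\frac{1-z}{12}+\frac x2\,.
\end{equation}
Thus every non-negative scaling dimension is a limit of scaled Bethe levels. In the same way a continuum starts at each of the integer dimensions in (\ref{Xfree}) and (\ref{Xper}).

The theorem also describes the upper part of the tower. For any $q\to\infty$ with $q=o(L)$,
\begin{equation}
X^{\rm free}_{\rm eff}\sim2X^{\rm per}_{\rm eff}\sim\frac{q^2}{(2-z)\ln(L/q)}\,.
\end{equation}
In this range the form $\alpha(k)/\ln L$ is asymptotically correct if and only if $\ln k=o(\ln L)$. For $k\sim L^\gamma$ with $0<\gamma<1$ it has to be multiplied by $1/(1-\gamma)$.

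\subsection{$z=-1,-3,-5,\dots$: the $OSp(1|2m)$ superspin chains}

Here $w=(1,\dots,1)$ gives
\begin{equation}
\beta=-\frac{m}{4(2m+1)}\,,\qquad \alpha=2\beta-\frac m8\,.
\end{equation}
This is (\ref{tower}) at $k=m$, where the amplitudes are smallest. For $OSp(1|2)$ the superspin is $j=w_1/2$, and (\ref{ab}) reduces to $\alpha=-\frac23j(j+1)+\frac5{24}$, in agreement with Refs.~\cite{GrJS19,FrMa22}.

\subsection{General $z<2$: the sigma model}\label{sec:sigma}

This subsection is a perturbative calculation and is not used in the proof of the theorem. We assume that the chain is described at low energies by the action $\frac1{2g}\int(\partial\mathbf n)^2$ with $\mathbf n^2=1$, where the velocity is set to one and $g\simeq2\pi/((2-z)\ln L)$ \cite{JaRS03}. Free ends give Neumann conditions. All symmetric boundary perturbations are irrelevant except the identity, which only changes $f_\infty$.

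To first order in $g$ the lowest levels are those of a rigid rotator \cite{Lusc82},
\begin{equation}\label{rot}
E_k=-\frac{\pi(z-1)}{6(1+\eta)^2L}+\frac{g}{2L}\,k(k+z-2)+\Delta\,.
\end{equation}
To find the common shift $\Delta$ we compute the partition function $\mathcal Z$ for a time period $L_t$ with $L\ll L_t\ll L/g$. Put $V=LL_t$ and $\mathcal R=(z-1)(z-2)$, the scalar curvature of the sphere. The heat trace of the sphere at small time $u=gL_t/2L$ is proportional to $u^{-(z-1)/2}(1+\mathcal Ru/6+\dots)$. Hence the term of $-\ln\mathcal Z$ proportional to $gL_t$ is
\begin{equation}\label{Z1}
L_t\Big(\Delta-\frac{g\mathcal R}{12L}\Big)\,.
\end{equation}

On the other hand, write $\mathbf n=(\sqrt{1-g\phi^2},\sqrt g\,\phi)$ with $\int\phi=0$ and treat the mean direction as a collective coordinate \cite{Hase84}. In dimensional regularization the first order action, including the Jacobian, is
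\begin{equation}
\mathcal S_1=\frac g2\int\Big[(\phi\cdot\partial\phi)^2+\frac{z-1}{V}\,\phi^2\Big]\,.
\end{equation}
The propagator obeys $-\nabla^2\mathcal G=\delta-1/V$. If $D$ denotes its value at coinciding points, Wick's theorem gives
\begin{equation}
\langle(\phi\cdot\partial\phi)^2\rangle=\frac{z(z-1)}4(\partial D)^2+(z-1)D\Big(\frac12\nabla^2D-\frac1V\Big)\,.
\end{equation}
After an integration by parts,
\begin{equation}\label{Z2}
\langle\mathcal S_1\rangle=\frac{g\mathcal R}{2}\int\Big[\frac DV+\frac14(\partial D)^2\Big]\,.
\end{equation}
The spatially constant modes give $\int D/V=L_t/12L+O(L_t^0)$ for both boundary conditions. On the ring $\partial D=0$. On the strip the method of images gives $\partial_xD=-\cot(\pi x/L)/2L$. The integral $\int_0^L\cot^2(\pi x/L)\,\dd x$ has finite part $-L$, and its power divergence belongs to $f_\infty$. Comparing (\ref{Z1}) with (\ref{Z2}) we find
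\begin{equation}
\Delta=\frac{g\mathcal R}{L}\Big(\frac18-\frac{\eta}{32}\Big)\,.
\end{equation}
With the running coupling inserted, (\ref{rot}) becomes (\ref{tower}), and (\ref{conj}) follows for all $z<2$. The result agrees with the theorem wherever both apply. It also reproduces the amplitudes extrapolated in Ref.~\cite{FrMa22} for the towers with complex roots: $\alpha=k(k-1)$ for $OSp(3|2)$, and $\alpha=\frac13k'(k'+1)-\frac7{24}$ with $k'=k-2$ for $OSp(3|4)$.

\section{Discussion}

We have obtained the conformal weights and logarithmic amplitudes of two infinite families of $OSp(n|2m)$ chains directly from the Bethe equations, with control of the remainder. Both parts of (\ref{conj}) have a simple origin. The factor two arises because the rotator energies are the same on the strip and on the ring, while the units $\pi v_F/L$ and $2\pi v_F/L$ differ. The constant $(z-1)/16$ comes from the position dependence of the Goldstone fluctuations between free ends. The difference $\alpha(k)-\alpha(0)=k(k+z-2)/(2-z)$ is the input to the conjecture of Ref.~\cite{FrMa22} on the surface watermelon correlators. We have not studied the correlators themselves.

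The theorem is a statement about solutions of the Bethe equations. As is customary, we identify states by their quantum numbers $I^a_j$. We have not proved that these determine the solution uniquely, nor that the resulting level is the lowest in its sector. For the latter there is the numerical evidence of Refs.~\cite{FrMa18,FrMa22}. A proof for the towers with complex roots remains open, since our variational argument needs the roots to be real.

\appendix
\section{Proof of the theorem}\label{app}

We write the action as a positive quadratic functional of the staircase which counts the roots. Comparison with a trial staircase then gives estimates which suffice to evaluate the energy without knowing the outermost roots individually.

Below, $\hat f(\omega)=\int e^{i\omega x}f(x)\,\dd x$, so that $\widehat{\vartheta'_\nu}=t^{2\nu}$. The scalar product and norm of $L^2(\mathbb R)$, summed over nodes, are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Positive constants $c$, $C$ depend only on the algebra and on $w$.

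\subsection{Staircase form of the Bethe equations}

For free boundaries we extend the roots of node $a$ to the symmetric set $\{0,\pm\lambda^a_j\}$. For either boundary condition let $S_a(x)=\frac12\sum_\lambda\mathrm{sgn}(x-\lambda)$, summed over the symmetric set. With $K=\theta'$ and $A=1+K*{}$ define
\begin{equation}
\begin{gathered}
p_a(x)=Md_a\vartheta_{1/2}(x)+\eta\Big[\theta_{aa}(2x)+\sum_b\theta_{ab}(x)\Big]\,,\\
Z=p-K*S\,,\qquad s=S-Z=AS-p\,.
\end{gathered}
\end{equation}
Equations (\ref{bae}) say that the counting function $Z_a$ passes through the midpoint of each step of $S_a$:
\begin{equation}\label{jump}
s_a(\lambda\pm0)=\pm\tfrac12\qquad\text{at each root $\lambda$ of node $a$.}
\end{equation}

For $OSp(2|2m)$ we split a vector $f$ into its part $f_\parallel$ symmetric under $+\leftrightarrow-$ and the component $f_\perp=(f_+-f_-)/\sqrt2$. For $OSp(1|2m)$ we put $f_\parallel=f$ and $f_\perp=0$. Then
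\begin{equation}
\hat A_\perp=1-t^2\,,\qquad \hat A_\parallel=t\,\big(2\cosh(\omega/2)-B\big)\,,
\end{equation}
where $B$ is the adjacency matrix of the diagram, with $B_{mm}=1$ for $OSp(1|2m)$. On symmetric vectors its eigenvalues are $2\cos((2j-1)\pi/h)$, $j=1,\dots,m$. Hence $A$ is bounded and non-negative, $A_\parallel\ge c$, and
\begin{equation}\label{Ainv}
\hat A_\parallel^{-1}=(1+|\omega|/2)\,A_0^{-1}+O(\omega^2)\,,\qquad A_0=2-B\,.
\end{equation}
Since $b_a(\omega)=1-\hat K_{aa}(\omega/2)$, the equation $AS^0=p$ is solved by
\begin{equation}
S^0(x)=\int_0^x(M\sigma+\eta\tau)\,,\qquad \hat\tau=(1,\dots,1)-\hat A_\parallel^{-1}b\,,
\end{equation}
and $S^0_\perp=0$.

Let $y_a=w_a-\frac12$ for free and $y_a=w_a/2$ for periodic boundaries, $a=1,\dots,m$. Counting roots, one finds that $s^\infty=s(+\infty)$ has the components $y_{a+1}-y_a$ for $a<m$ and $-y_m$ on the final node or nodes. In particular $s^\infty_a\le0$ and $s^\infty_\perp=0$. The vector $U=A_0^{-1}s^\infty$ is given by $U_a=-(y_1+\dots+y_a)$ and $U_\pm=U_m/2$, so that $s^\infty\cdot U=|y|^2$.

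Define $G$ by $\hat G=\hat A_\parallel^{-1}-1$. Both $\hat G$ and $\hat\tau$ have the form $F(|\omega|)$, where $F$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. Integration by parts shows that the inverse transform is $-F'(0)/\pi x^2+O(x^{-4})$, with derivative $O(x^{-3})$. From (\ref{Ainv}) we get, up to $O(x^{-4})$,
\begin{equation}\label{tails}
s^\infty\cdot G(x)s^\infty\simeq-\frac{|y|^2}{2\pi x^2}\,,\qquad
s^\infty\cdot\tau(x)\simeq-\frac{Y}{2\pi x^2}\,,\qquad
Y=\sum_{a=1}^m\Big(\frac h2+1-a\Big)y_a\,.
\end{equation}

Finally we write the sum in (\ref{ene}) as an integral against $\dd S$, subtracting the added root at the origin when $\eta=1$. Replacing $S$ by $S^0$ gives $Le_\infty+\eta f_\infty$ as in (\ref{ef}). In the remainder we integrate by parts and use $d\,\vartheta'_{1/2}=A\sigma$ and $A(S-S^0)=s$. This gives the exact formula
\begin{equation}\label{J}
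X^{\rm free}_{\rm eff}=J\,,\qquad X^{\rm per}_{\rm eff}=2J\,,\qquad J=\frac M{v_F}\int_0^\infty\sigma'\cdot s\,\dd x\,.
\end{equation}

\subsection{Existence of a solution}

We introduce the scales
\begin{equation}
T=1+|q|\,,\qquad \Lambda=\frac{1}{v_F}\ln\frac MT\,,\qquad \ell=\frac4{v_F}\ln\Lambda\,,\qquad \Lambda_1=\Lambda-\ell\,,
\end{equation}
the interval $\II=[-\Lambda_1,\Lambda_1]$, and the functions
\begin{equation}
\varepsilon(x)=\mathrm{sgn}(x)\,1_{|x|>\Lambda}\,,\qquad W(x)=\frac1{1+\big||x|-\Lambda\big|}\,.
\end{equation}
By (\ref{sigma}), $M\sigma_a(x)$ is bounded above and below by constant multiples of $Te^{v_F(\Lambda-|x|)}$.

Let $S^*$ be equal to $S^0$ for $|x|<\Lambda$ and to $\varepsilon S(\infty)$ otherwise. Put $u=S-S^*$ and $s^*=A(S^*-S^0)$, so that $s=Au+s^*$. We have $S^*-S^0=\varepsilon\,[S(\infty)-S^0(\infty)]+O(TW)$, and the bracket is $O(T)$. Since $K=O(x^{-2})$, we also have $K*\varepsilon=\hat K(0)\varepsilon+O(W)$ and $|K|*W=O(W)$. Therefore
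\begin{equation}\label{sstar}
|s^*-s^\infty\varepsilon|\le CTW\,.
\end{equation}
Up to normalization and an additive constant, the Yang--Yang action is
\begin{equation}\label{action}
\FF(u)=\tfrac12\langle u,Au\rangle+\langle u,s^*\rangle\,.
\end{equation}

Call $u\in L^2$ \emph{admissible} if it is odd, has compact support and satisfies $u_a\le0$ for $x>\Lambda$. Every symmetric root configuration gives an admissible $u$, because for $x>\Lambda$ the number of roots beyond $x$ is $-u_a(x)$. For admissible $u$ we claim that
\begin{align}
\|u_\parallel\|^2+\int_{|x|>\Lambda}|u|^2+\int W|u|^2&\le C\langle u,Au\rangle\,,\label{hardy}\\
\FF(u)&\ge\tfrac14\langle u,Au\rangle-CT^2\ell\,.\label{coerc}
\end{align}
The first term in (\ref{hardy}) is controlled by $A_\parallel\ge c$. So is the second, since the sign condition gives $|u_\perp|\le|u_\parallel|$ for $|x|>\Lambda$. For the third we use
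\[
\langle u_\perp,A_\perp u_\perp\rangle=\tfrac12\iint\vartheta_1'(x-x')\,[u_\perp(x)-u_\perp(x')]^2\,.
\]
Multiply $u_\perp(x)^2\le2[u_\perp(x)-u_\perp(x')]^2+2u_\perp(x')^2$ by $\vartheta_1'(x-x')$ and integrate over $|x|<\Lambda<|x'|$. The $x'$ integral of $\vartheta_1'(x-x')$ is at least $cW(x)$, which proves (\ref{hardy}). Next, $\langle u,s^\infty\varepsilon\rangle\ge0$ by the sign conditions. The Cauchy--Schwarz inequality, applied separately inside and outside $[-\Lambda,\Lambda]$, gives $\int W|u|\le C\sqrt{\ell\,\langle u,Au\rangle}$. With (\ref{sstar}) this proves (\ref{coerc}).

We now minimize $\FF$ over symmetric configurations with the given numbers of roots, allowing roots to coincide. The action is continuous in the roots. Between $\Lambda$ and the largest root $\lambda_{\max}$ we have $|u_\parallel|^2\ge\frac12$, so $\lambda_{\max}\le\Lambda+\|u_\parallel\|^2$. By (\ref{hardy}) and (\ref{coerc}) the sublevel sets are compact, and a minimizer exists.

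Moving a pair $\pm\lambda$ of node $a$ outwards changes $\FF$ at the rate $1-2s_a(\lambda+0)$. For $\lambda>0$, moving it inwards changes $\FF$ at the rate $1+2s_a(\lambda-0)$. At a minimum, therefore, $s_a(\lambda+0)\le\frac12$ and $s_a(\lambda-0)\ge-\frac12$. The jump of $s_a$ is the multiplicity of the root, so the root is simple and (\ref{jump}) holds. A pair at the origin would give $s_a(+0)\ge1$ and is excluded. A single root at the origin satisfies (\ref{jump}) by symmetry. Thus every minimizer solves (\ref{bae}).

\subsection{Estimates for a minimizer}

Call an odd function $F$ \emph{steep} if $F'\ge cMe^{-v_F|x|}$ and $|F''|\le CMe^{-v_F|x|}$ on $\II$. Let $\Pi$ be a bounded periodic function with mean zero, and $\tilde\Pi$ a periodic primitive. On any subinterval of $\II$,
\begin{equation}\label{osc}
\int\Pi(F)\,\dd x=\Big[\frac{\tilde\Pi(F)}{F'}\Big]+\int\tilde\Pi(F)\frac{F''}{F'^2}\,\dd x=O(\Lambda^{-4})\,.
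\end{equation}
Let $[\,\cdot\,]_a$ denote rounding to the nearest point of $S_a(\infty)+\mathbb Z$. By a \emph{sawtooth} we mean a function $\chi_a=([F_a]_a-F_a)1_\II$ with steep $F_a$. Equation (\ref{osc}) applies to $\chi_a$ and to $\chi_a^2-\frac1{12}$. Being odd, $\chi$ has a primitive supported in $\II$, whose $L^1$ norm is $O(\Lambda^{-3})$. Hence
\begin{equation}\label{saw}
\|\chi\|^2=\frac{r\Lambda_1}{6}+O(1)\,,\qquad \|H*\chi\|_{L^1}+\|H*\chi\|_{L^\infty}=O(\Lambda^{-3})
\end{equation}
for any fixed kernel $H$ with $H'\in L^1\cap L^\infty$.

\paragraph{A trial configuration.}
For large $\Lambda$ the function $S^0_a$ is steep and increases on $[0,\Lambda]$. Consider the odd staircase equal to $\min([S^0_a]_a,S_a(\infty))$ for $0<x<\Lambda$ and to $S_a(\infty)$ for $x>\Lambda$. Since $S_a(\infty)-S^0_a(\Lambda_1)\ge cT\Lambda^4$, the corresponding $u$ is a sawtooth on $\II$. It is $O(T)$ for $\Lambda_1<|x|<\Lambda$ and vanishes beyond. Its action is bounded using (\ref{sstar}) and (\ref{saw}). From now on $u$ belongs to a minimizer, so that
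\begin{equation}\label{upper}
\FF(u)\le\frac{r\Lambda_1}{12}+CT^2\ell\,.
\end{equation}

\paragraph{Absence of holes in $\II$.}
Equations (\ref{hardy}), (\ref{coerc}) and (\ref{upper}) give the rough bound $\|u\|\le CT\Lambda$. Therefore
\begin{equation}\label{rough}
Z-S^0=-K*(u+S^*-S^0)=O(T\Lambda)
\end{equation}
uniformly on $\mathbb R$, and the same bound holds for the first two derivatives. For $|x|\le\Lambda_1+1$ we have $M\sigma_a\ge cT\Lambda^4$. So $Z_a$ is steep and increases up to $\Lambda_1+1$, and $Z_a(x)-Z_a(\Lambda_1)\ge cT\Lambda^4$ for all $x\ge\Lambda_1+1$. In particular $S_a(\infty)=Z_a(\infty)+s_a^\infty>Z_a(\Lambda_1)$. Every number in $S_a(\infty)+\frac12+\mathbb Z$ of modulus at most $Z_a(\Lambda_1)$ is thus the value of $Z_a$ at a root, and this root must lie in $\II$. Consequently $S_a=[Z_a]_a$ on $\II$, and $\chi=s\,1_\II$ is a sawtooth.

\paragraph{Removing the sawtooth.}
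The function $\bar u=u-\chi$ is admissible. Since $\langle\chi,s\rangle=\|\chi\|^2$,
\begin{equation}
\FF(u)=\FF(\bar u)+\tfrac12\|\chi\|^2-\tfrac12\langle\chi,K*\chi\rangle=\FF(\bar u)+\frac{r\Lambda_1}{12}+O(1)\,.
\end{equation}
The large term cancels against the one in (\ref{upper}), and (\ref{coerc}) gives
\begin{equation}\label{key}
\langle\bar u,A\bar u\rangle\le CT^2\ell\,.
\end{equation}
Now $s-\chi=A\bar u+s^*+K*\chi$ and $\|A\bar u\|^2\le C\langle\bar u,A\bar u\rangle$. We conclude that
\begin{equation}\label{dec}
s=\chi+s^\infty\varepsilon+\rho\,,\qquad \rho=0\ \text{on }\II\,,\qquad \|\rho\|\le CT\sqrt\ell\,.
\end{equation}

\subsection{The energy}

Let $\zeta=Z'-M\sigma$ and $\kappa_a=-\sigma_a'/(v_F\sigma_a)$. By (\ref{sigma}), $\kappa_a(0)=0$, while $1-\kappa_a$ and its derivatives are $O(e^{-2v_Fx})$ for $x>0$. Between the roots $s_aZ_a'=-\frac12(s_a^2)'$, and by (\ref{jump}) $s_a^2$ is continuous across them. We may therefore integrate (\ref{J}) by parts:
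\begin{equation}
J=\tfrac12|s^\infty|^2-\tfrac12\sum_a\int_0^\infty\kappa_a's_a^2+\sum_a\int_0^\infty\kappa_as_a\zeta_a\,.
\end{equation}
This step is a real-axis counterpart of the dilogarithm trick \cite{KlBP91,DeVe95}. By (\ref{osc}) we may replace $s_a^2$ by $\frac1{12}$ on $[0,\Lambda_1]$ with an error $O(\Lambda^{-4})$. The part of the last integral over $[0,\Lambda_1]$ is $O(T\Lambda^{-2})$, by (\ref{osc}) and the bounds $\zeta,\zeta'=O(T\Lambda)$ from (\ref{rough}). Beyond $\Lambda_1$ we may replace $\kappa_a$ by one, with an error which is $T^2$ times a quantity exponentially small in $\Lambda$. Thus
\begin{equation}\label{J2}
J=\tfrac12|s^\infty|^2-\frac r{24}+\int_{\Lambda_1}^\infty s\cdot\zeta+O(T^2\Lambda^{-2})\,.
\end{equation}

Fourier transformation gives $\zeta=\eta\tau+\Gamma*s$ with $\hat\Gamma=-i\omega(\hat A^{-1}-1)$. Here $\Gamma_\parallel=G'$, and
\begin{equation}\label{Gperp}
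\Gamma_\perp(x)=-\frac1\pi\int_0^\infty\frac{\omega\sin\omega x}{e^\omega-1}\,\dd\omega=-\frac1{\pi x}+O(x^{-3})\,.
\end{equation}
Convolution with $\Gamma$ is bounded and antisymmetric on $L^2$, and $\Gamma'=O(x^{-2})$. We write $s(x)=\chi(x)+s^R(x)-s^R(-x)$ with
\[
s^R=s^\infty1_{x>\Lambda}+\rho^R\,,\qquad \rho^R=\rho\,1_{x>0}\,,
\]
and insert the three terms into $\Gamma*s$.

By (\ref{saw}) the contribution of $\chi$ to (\ref{J2}) is $O(T\Lambda^{-2})$. In $\int s^R\cdot\Gamma*s^R$ the term quadratic in $\rho^R$ vanishes by antisymmetry. The two mixed terms are $\pm s^\infty\cdot(G*\rho^R_\parallel)(\Lambda)$ and cancel. What is left is $\frac12s^\infty\cdot\hat G(0)s^\infty=\frac12|y|^2-\frac12|s^\infty|^2$. Hence
\begin{equation}
J=\frac{|y|^2}2-\frac r{24}+\eta\int s^R\cdot\tau-\iint s^R(x)\cdot\Gamma(x+x')\,s^R(x')+O(T^2\Lambda^{-2})\,.
\end{equation}

The kernels are now needed only at arguments larger than $\Lambda_1$. The terms containing only $s^\infty$ are $\eta\int_\Lambda^\infty s^\infty\cdot\tau+\int_{2\Lambda}^\infty s^\infty\cdot Gs^\infty$, and they follow from (\ref{tails}). By (\ref{dec}) and the Cauchy--Schwarz inequality, the terms linear in $\rho_\parallel$ are $O(T\ell^{1/2}\Lambda^{-3/2})$. The term quadratic in $\rho_\parallel$ is $O(T^2\ell\Lambda^{-2})$, and so is the effect of the remainder in (\ref{Gperp}). We arrive at
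\begin{equation}\label{J3}
J=\frac{|y|^2}2-\frac r{24}-\frac{|y|^2+2\eta Y}{4\pi\Lambda}+\QQ(\rho_\perp)+O(T^2\ell^{1/2}\Lambda^{-3/2})\,,
\end{equation}
where
\begin{equation}
\QQ(f)=\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{f(x)f(x')}{x+x'}\,\dd x\,\dd x'\,.
\end{equation}

\subsection{The zero mode}

The term $\QQ(\rho_\perp)$ is present only for $OSp(2|2m)$. With $\mu=S_\perp(\infty)=(1+\eta)q/\sqrt8$ we shall show that
\begin{equation}\label{Qres}
\QQ(\rho_\perp)^{1/2}=\frac{|\mu|}{\sqrt{\pi\Lambda}}+O\big(T\ell^{3/2}/\Lambda\big)\,.
\end{equation}
Put $\bar S=S_\perp-\chi_\perp=\mu\varepsilon+\bar u_\perp$ and $f=A_\perp\bar S=\rho_\perp-(K*\chi)_\perp$. Then $\|f\|\le CT\sqrt\ell$, and $f=O(\Lambda^{-3})$ on $\II$. By Hilbert's inequality $\QQ^{1/2}$ is a seminorm bounded by the $L^2$ norm. In view of (\ref{saw}) it is enough to prove (\ref{Qres}) with $f$ in place of $\rho_\perp$.

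The measure $\dd\bar S$ is even, has compact support and has total mass $2\mu$. The function
\begin{equation}
\Phi(\xi)=\int\ln\Big(1+\frac{i}{\xi-x}\Big)\,\dd\bar S(x)
\end{equation}
belongs to the Hardy space $H^2$ of the upper half-plane and equals $2i\mu/\xi+O(\xi^{-2})$ at infinity. On the real axis
\begin{equation}
\mathrm{Im}\,\Phi=\pi f\,,\qquad \mathrm{Re}\,\Phi=\varphi*\dd\bar S\,,\qquad \varphi(x)=\tfrac12\ln(1+x^{-2})\,.
\end{equation}
Every $\Psi\in H^2$ satisfies $\Psi(\xi)=\frac1\pi\int\mathrm{Im}\,\Psi(x)\,\dd x/(x-\xi)$ and $\|\mathrm{Re}\,\Psi\|=\|\mathrm{Im}\,\Psi\|$. Hence $\|\Phi\|\le CT\sqrt\ell$, and since $f$ is odd,
\begin{equation}\label{axis}
\Phi(i\gamma)=\int_0^\infty\frac{2xf(x)}{x^2+\gamma^2}\,\dd x\,,\qquad
\QQ(f)=\frac1{2\pi^2}\int_0^\infty\Phi(i\gamma)^2\,\dd\gamma\,.
\end{equation}

The imaginary part of $\Phi$ is small inside $(-\Lambda,\Lambda)$ and the real part is small outside, except near the end points. We use the classical device for such mixed boundary problems \cite{Musk53} and multiply by $R(\xi)=\sqrt{\Lambda^2-\xi^2}$, with $R(i\gamma)>0$. Then $R\Phi-2\mu\in H^2$, so that
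\begin{equation}
\Phi(i\gamma)-\frac{2\mu}{\sqrt{\Lambda^2+\gamma^2}}=\frac1\pi\int\frac{\mathrm{Im}(R\Phi)(x)\,\dd x}{(x-i\gamma)\sqrt{\Lambda^2+\gamma^2}}\,.
\end{equation}
The subtracted term, inserted in (\ref{axis}), gives $\mu^2/\pi\Lambda$. We bound the $L^2(\dd\gamma)$ norm of the right hand side by Minkowski's inequality, using
\[
\int_0^\infty\frac{\dd\gamma}{(x^2+\gamma^2)(\Lambda^2+\gamma^2)}=\frac{\pi}{2\Lambda|x|(\Lambda+|x|)}\,.
\]
With $\varpi(x)=|1-\Lambda/x|^{1/2}$ the norm is at most $C\Lambda^{-1/2}$ times
\begin{equation}\label{err}
\int_0^\Lambda\varpi\,|f|\,\dd x+\int_\Lambda^\infty\varpi\,|\mathrm{Re}\,\Phi|\,\dd x\,.
\end{equation}
It remains to show that (\ref{err}) is $O(T\ell^{3/2}\Lambda^{-1/2})$.

The interval $[0,\Lambda_1]$ contributes $O(\Lambda^{-2})$. On $[\Lambda_1,\Lambda+2]$ the $L^2$ norm of $\varpi$ is $O(\ell\Lambda^{-1/2})$, and the required bound follows from that on $\|\Phi\|$. For $x>\Lambda+2$ we split $\bar S-\mu=S_<+S_>$ into the parts supported to the left and to the right of $\Lambda+1$. Then $\mathrm{Re}\,\Phi=\varphi'*S_<+\varphi*\dd S_>$.

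For the first term we use $\bar S-\mu=\mu(\varepsilon-1)+\bar u_\perp$ and $|\varphi'(x)|\le|x|^{-3}$. Moreover $1/W(x')\le2(x-x')$ for $x'\le\Lambda+1$. The Cauchy--Schwarz inequality with weight $W$, together with (\ref{hardy}) and (\ref{key}), gives
\[
|\varphi'*S_<|(x)\le CT\sqrt\ell\,(x-\Lambda-1)^{-2}\,.
\]
This contributes $O(T\ell^{1/2}\Lambda^{-1/2})$ to (\ref{err}).

For the second term, note that $\varpi(x)\le\varpi(x')\sqrt{1+|x-x'|}$ for $x\ge\Lambda$ and $x'\ge\Lambda+1$. Its contribution is therefore at most $C\int\varpi\,|\dd S_>|$. For $x>\Lambda$ let $\mathcal N(x)=-\bar u_+(x)-\bar u_-(x)$ be the number of roots of the nodes $\pm$ beyond $x$. By (\ref{hardy}) and (\ref{key}) its $L^2$ norm is $O(T\sqrt\ell)$. As $\mathcal N$ is non-increasing, the same bound holds for $\mathcal N(\Lambda+1)$. Since $\varpi'^2=\Lambda^2/[4x^3(x-\Lambda)]$ has integral $O(\ell/\Lambda)$ over $x>\Lambda+1$, we find
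\[
\int\varpi\,|\dd S_>|\le2\varpi(\Lambda+1)\,\mathcal N(\Lambda+1)+\int_{\Lambda+1}^\infty\varpi'\mathcal N\,\dd x=O(T\ell\Lambda^{-1/2})\,.
\]
This proves (\ref{Qres}).

We insert (\ref{Qres}) in (\ref{J3}) and use $4\pi\Lambda=2h\LL+O(1)$. The result is
\begin{equation}
J=\frac{|y|^2}2-\frac r{24}+\frac{4\mu^2-|y|^2-2\eta Y}{2h\LL}+O(\delta)\,.
\end{equation}
In both families $3m-r=1-z$. Substituting the values of $y$, $Y$ and $\mu$ and using (\ref{J}) gives (\ref{Xfree})--(\ref{ab}), which completes the proof.

\begin{thebibliography}{99}
\bibitem{EsFS05} F.~H.~L. Essler, H. Frahm and H. Saleur, Nucl. Phys. B \textbf{712}, 513 (2005).
\bibitem{IkJS08} Y. Ikhlef, J.~L. Jacobsen and H. Saleur, Nucl. Phys. B \textbf{789}, 483 (2008).
\bibitem{MaNR98} M.~J. Martins, B. Nienhuis and R. Rietman, Phys. Rev. Lett. \textbf{81}, 504 (1998).
\bibitem{JaRS03} J.~L. Jacobsen, N. Read and H. Saleur, Phys. Rev. Lett. \textbf{90}, 090601 (2003).
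\bibitem{FrMa15} H. Frahm and M.~J. Martins, \emph{Finite-size effects in the spectrum of the $OSp(3|2)$ superspin chain}, arXiv:1502.05305.
\bibitem{FrMa18} H. Frahm and M.~J. Martins, \emph{The fine structure of the finite-size effects for the spectrum of the $OSp(n|2m)$ spin chain}, arXiv:1802.05191.
\bibitem{FrMa22} H. Frahm and M.~J. Martins, \emph{$OSp(n|2m)$ quantum chains with free boundaries}, arXiv:2202.13405.
\bibitem{GrJS19} E. Granet, J.~L. Jacobsen and H. Saleur, \emph{Spontaneous symmetry breaking in 2D supersphere sigma models and applications to intersecting loop soups}, arXiv:1810.07807.
\bibitem{WoEc87} F. Woynarovich and H.-P. Eckle, J. Phys. A \textbf{20}, L97 (1987).
\bibitem{HaQB87} C.~J. Hamer, G.~R.~W. Quispel and M.~T. Batchelor, J. Phys. A \textbf{20}, 5677 (1987).
\bibitem{CaIk13} C. Candu and Y. Ikhlef, \emph{Non-linear integral equations for the $SL(2,\mathbb R)/U(1)$ black hole sigma model}, arXiv:1306.2646.
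\bibitem{FrSe14} H. Frahm and A. Seel, \emph{The staggered six-vertex model: conformal invariance and corrections to scaling}, arXiv:1311.6911.
\bibitem{Kozl18} K.~K. Kozlowski, \emph{On condensation properties of Bethe roots associated with the XXZ chain}, arXiv:1508.05741.
\bibitem{DKKMT22} H. Duminil-Copin, K.~K. Kozlowski, D. Krachun, I. Manolescu and T. Tikhonovskaia, \emph{On the six-vertex model's free energy}, arXiv:2012.11675.
\bibitem{MaRa97} M.~J. Martins and P.~B. Ramos, Nucl. Phys. B \textbf{500}, 579 (1997).
\bibitem{AACDF04} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat and E. Ragoucy, \emph{Bethe Ansatz equations and exact $S$ matrices for the $osp(M|2n)$ open super spin chain}, arXiv:math-ph/0310042.
\bibitem{YaYa66} C.~N. Yang and C.~P. Yang, Phys. Rev. \textbf{150}, 321 (1966).
\bibitem{Lusc82} M. L\"uscher, Phys. Lett. B \textbf{118}, 391 (1982).
\bibitem{Hase84} P. Hasenfratz, Phys. Lett. B \textbf{141}, 385 (1984).
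\bibitem{KlBP91} A. Kl\"umper, M.~T. Batchelor and P.~A. Pearce, J. Phys. A \textbf{24}, 3111 (1991).
\bibitem{DeVe95} C. Destri and H.~J. de Vega, Nucl. Phys. B \textbf{438}, 413 (1995).
\bibitem{Musk53} N.~I. Muskhelishvili, \emph{Singular Integral Equations} (Noordhoff, Groningen, 1953).
\end{thebibliography}

\end{document}
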